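\documentclass[preprint,number]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\mathbb{C}^{\times}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mtwid}{\widetilde{\mathcal{M}}}
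\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{A Short Proof of the Coherence Theorem in Gromov-Witten Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frenkel, Teleman and Tolland that
admissible complexes on the stack of Gieseker $\Cs$-bundles have coherent
direct image on the stack of stable marked curves. Finiteness comes from the
Hilbert scheme of points, through the Abel map, and vanishing comes from a
computation on the projective line.
\end{abstract}

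\maketitle

In this paper we reprove, in its full generality, the theorem of Frenkel,
Teleman, \& Tolland \cite{FTT} on which their Gromov-Witten invariants of
$[\pt/\Cs]$ rest. It says that certain tautological complexes have coherent
direct image along a morphism which is neither separated nor of finite type.

The original proof adapts the method of Teleman \cite{Tel} and Teleman \&
Woodward \cite{TW}. It selects a stable locus and shows that its moduli space,
a version of Caporaso's compactified Jacobian \cite{Cap}, is proper. It then
stratifies the unstable locus, shows that the strata are affine space bundles
over fixed-point loci, and controls the local cohomology along each stratum.
The later finiteness theorems of this kind that we know are also built on
instability stratifications. This is so for the work of Halpern-Leistner \&
Fernandez Herrero on gauged maps from smooth curves \cite{HLH1}, and for their
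work on $[\pt/GL_N]$ over nodal curves \cite{HLH2} (which we know only in
outline).

Our proof needs no stable locus, no proper moduli space of bundles, and no
instability stratification. The reason is that the Abel map reduces finite
generation to a pure vanishing statement. Vanishing, unlike finite generation,
can be checked on one curve at a time, and on a fixed curve everything is built
from products of projective lines.

Several ingredients are borrowed. Killing cohomology with the weights of the
determinant line is the idea of \cite{Tel,TW,FTT}. The torus presentation in
Corollary~\ref{qc}, the estimate in Lemma~\ref{weights}, and the treatment of
the total degree in Section~\ref{varying} come from \cite{FTT}; we include
their proofs. The Abel map for singular curves is that of Altman \& Kleiman
\cite{AK80}. Approximating a stack up to high codimension is familiar from
Bifet, Ghione, \& Letizia \cite{BGL}, who use Abel maps for the purpose, and
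from Totaro \cite{Tot}. The $\Pn^1$-bundles of Section~\ref{fibers} go back to
Oda \& Seshadri \cite{OS} (see also \cite{AK90}), and Narasimhan \& Ramadas
\cite{NR} used their higher rank analogues to factorize theta functions. Our
contribution is the combination of Propositions~\ref{image} and~\ref{vanishing},
which replaces the stability theory of \cite{FTT}.

\subsection{Sketch of the Proof}

Fix a genus $g$ and a finite set $I$ with $2g-2+|I|>0$. A {\it modification}
$m:C\to\Sigma$ of a stable $I$-marked curve replaces some of its nodes by
projective lines, called {\it bubbles}. A {\it Gieseker bundle} on $\Sigma$ is
a modification together with a line bundle $L$ on $C$ (equivalently, a
principal $\Cs$-bundle) which has degree $1$ on every bubble. Write
$\Mtwid=\Mtwid_{g,I}([\pt/\Cs])$ for the moduli stack of these objects over
$\C$, and
\[
F:\Mtwid\to\Mbar_{g,I}
\]
for the map which remembers only the marked curve $\Sigma$.

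Let $\pi:C\to\Mtwid$ be the universal curve, $\sigma_i$ its marked sections,
and $T_i$ the relative tangent line at $\sigma_i$. A line bundle $\mL$ on
$\Mtwid$ is {\it admissible} if $\mL\simeq(\det R\pi_*L)^{\otimes(-q)}$ for a
rational number $q>0$, in the sense that suitable positive powers of the two
sides are isomorphic. Representations of $\Cs$ split into characters, so the
{\it admissible complexes} of \cite{FTT} are the finite sums of complexes
\begin{equation}\label{alpha}
\alpha=\mL\otimes\bigotimes_a R\pi_*(L^{\otimes\lambda_a})\otimes
\bigotimes_{i\in I}\big(\sigma_i^*L^{\otimes\mu_i}\otimes T_i^{\otimes n_i}\big),
\qquad \lambda_a,\mu_i,n_i\in\Z,
\end{equation}
where $a$ runs over a finite set.

\begin{maintheorem}[Frenkel, Teleman, \& Tolland]
If $\alpha$ is admissible, then the sheaves $R^iF_*\alpha$ on $\Mbar_{g,I}$ are
coherent, and all but finitely many of them are zero.
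\end{maintheorem}

Let $X$ be the part of $\Mtwid$ which has a fixed total degree and lies over an
affine chart of $\Mbar_{g,I}$. Choose a relatively ample divisor $\Delta$ on the
stable curve, and exhaust $X$ by the open substacks $U_N$ on which $L(N\Delta)$
is ample. There are two main steps.
\begin{enumerate}
\item The restriction $H^i(X,\alpha)\to H^i(U_N,\alpha)$ has finitely generated
image. Indeed, outside a locus of arbitrarily high codimension, a vector bundle
over $U_N$ maps to $X$ through a Hilbert scheme, which is projective.
\item The restriction is an isomorphism for large $N$. Indeed, each fiber of
$F$ is assembled from $(\Pn^1)^n$-bundles, and each of these either lies inside
$U_N$ or contributes nothing.
\end{enumerate}
Scalar automorphisms then show that only finitely many degrees contribute.

\subsection{Plan of the Paper}

Section~\ref{stack} recalls the two facts we need about Gieseker bundles.
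Section~\ref{abel} carries out the first step. Section~\ref{fibers} describes
the fibers of $F$, and Section~\ref{admissible} contains two weight
computations. In Section~\ref{coherence}, we carry out the second step and
deduce the theorem.

\section{Gieseker Bundles and Torsion-Free Sheaves}\label{stack}

Both facts in this section are standard. They concern the local geometry at a
node, and involve no stability or properness of moduli spaces.

\subsection{Local Structure}

\begin{proposition}\label{local}
$\Mtwid$ is a smooth quasi-separated Artin stack, and $F$ is flat. Let $(C,L)$
be a Gieseker bundle over an algebraically closed field $k$, with bubbles over
the set $E_0$ of nodes of $\Sigma$. At this point, a smooth chart of the fiber
of $F$ has complete local ring
\begin{equation}\label{ring}
k[[\,z_e,w_e\ (e\in E_0),\ u_1,\dots,u_s\,]]\big/(z_ew_e : e\in E_0),
\end{equation}
and the bubble over $e$ persists exactly along $z_e=w_e=0$.
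\end{proposition}

\begin{proof}
Smoothing nodes preserves the Gieseker condition, so $\Mtwid$ is open in the
Picard stack of the universal prestable curve. Line bundles on curves are
unobstructed, so $\Mtwid$ is smooth over the stack of prestable curves.

The versal deformation of a marked nodal curve is smooth. It has one smoothing
parameter for each node, and its other parameters deform the pointed
normalization \cite[\S1]{DM}. The latter are the same for $C$ and $\Sigma$,
because $(\Pn^1,0,\infty)$ is rigid. Contracting a bubble with coordinate $\xi$
and nodes $x\xi=z_e$, $y\xi^{-1}=w_e$ gives the node $xy=z_ew_e$. In formal
coordinates, $F$ is therefore the product of a smooth map with the flat maps
$(z_e,w_e)\mapsto z_ew_e$. (Compare \cite{CMKV}.)
\end{proof}

\subsection{Sheaves}

A {\it rank one sheaf} on a family of nodal curves will mean a coherent sheaf
which is flat over the base, and whose geometric fibers are torsion-free of
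rank one on every component.

\begin{proposition}[{Esteves \& Pacini \cite[Theorem~3.1 and \S5]{EP}}]
\label{dictionary}
On any family $\Sigma$ of connected nodal curves, $(m,L)\mapsto\mF=m_*L$ is an
equivalence between Gieseker bundles and rank one sheaves. It commutes with
base change, $R^1m_*L=0$, and the inverse is $\mF\mapsto(\Pn(\mF),\mO(1))$.
\end{proposition}

We pass freely between $L$ and $\mF$. On a single curve $\Sigma$, the bubbles
lie over the nodes where $\mF$ is not invertible. If $\nu:\St\to\Sigma$ is the
normalization, then $L$ pulls back to the line bundle
$\Lt=\nu^*\mF/\text{torsion}$ on $\St$. The inclusion $\mF\subset\nu_*\Lt$ has
colength one at the nodes without a bubble, and is an equality elsewhere.

\subsection{The Open Substacks $U_N$}

\begin{notation}\label{notation}
The following notation is in force from now on.
\begin{enumerate}
\item $B=\Spec\Lambda$ is a smooth (for instance, \'etale) affine chart of
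$\Mbar_{g,I}$, with stable curve $\Sigma\to B$ and relative dualizing sheaf
$\omega$.
\item $p_1,\dots,p_r$ are sections of the smooth locus of $\Sigma\to B$, and
$\Delta=\sum p_j$ meets every component of every fiber. Such sections exist
\'etale-locally, so finitely many of these charts cover $\Mbar_{g,I}$.
\item $X\subset\Mtwid|_B$ is the open and closed substack where $\deg L=D$.
On it, $\chi(\mF)=D+1-g$.
\item $\delta=3g-3+|I|$. No fiber of $\Sigma$ has more than $\delta$ nodes.
\item $\alpha$ is the complex \eqref{alpha}, and
$\|\alpha\|=\sum|\lambda_a|+\sum|\mu_i|$. Locally, $\alpha$ is a bounded
complex of vector bundles in non-negative degrees.
\end{enumerate}
\end{notation}

\begin{definition}
For $N\ge0$, let $U_N\subset X$ be the locus where $L(N\Delta)$ is ample on $C$.
Since $L$ is positive on bubbles, the condition reads
\begin{equation}\label{ample}
\deg_v\Lt>-N\deg_v\Delta\qquad\text{for every component $v$ of $\St$.}
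\end{equation}
\end{definition}

Ampleness is an open condition, so the $U_N$ form an increasing open cover
of $X$.

\section{The Abel Map}\label{abel}

Let $G$ be a sum of the sections $p_j$, with multiplicities, and let $\Hilb$ be
the Hilbert scheme of subschemes of length $\deg\omega(G)-D$ in the fibers of
$\Sigma\to B$. It is projective over $B$ \cite{Gro}. Sending a subscheme with
ideal $\mI$ to the rank one sheaf $\mI\otimes\omega(G)$ defines the
{\it Abel map} $\ab:\Hilb\to X$.

\begin{lemma}\label{approx}
Given $N\ge0$ and $c\ge1$, there are a divisor $G$, a vector bundle
$\bV\to U_N$, a finite union $Z\subset\bV$ of subbundles of corank $c$, and a
commutative square
\[
\xymatrix{\bV\setminus Z\ar[r]\ar[d] & \Hilb\ar[d]^{\ab}\\
U_N\,\ar@{^{(}->}[r] & X.}
\]
\end{lemma}

\begin{proof}
On $U_N$, the lower bounds \eqref{ample} and the total degree give the upper
bounds $\deg_v\Lt<n:=|D|+Nr+1$. Since $\mF\subset\nu_*\Lt$, we have
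$H^0(\mF(-G))=0$ whenever $G\ge n\Delta$. The spaces $H^1(\mF(-G))$ then form a
vector bundle on $U_N$, of rank $\deg G-\chi(\mF)$. By relative Serre duality,
the total space $\bV(G)$ of the dual bundle classifies sheaves $\mF$ in $U_N$
with a homomorphism $s:\mF\to\omega(G)$.

Take $G=(n+c)\Delta$ and $\bV=\bV(G)$, and let $Z$ be the union of the corank
$c$ subbundles $\bV(G-cp_j)$. If $s$ is not injective on a geometric fiber,
then it vanishes on the smooth locus of some component. That component contains
some $p_j$, so $s$ lies in $Z$. Off $Z$, therefore, $s$ is injective on fibers.
Its cokernel is then a flat quotient of $\omega(G)$ of the required length, and
this defines the top arrow.
\end{proof}

\begin{corollary}\label{qc}
The complex $R\Gamma(U_N,\alpha)$ is bounded. For every geometric point
$\Spec k\to B$, we have
$R\Gamma(U_N,\alpha)\Lotimes_\Lambda k\simeq R\Gamma(U_{N,k},\alpha)$.
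\end{corollary}

\begin{proof}
By the lemma, the noetherian scheme $\ab^{-1}(U_N)$ surjects onto $U_N$, so
$U_N$ is quasi-compact. An automorphism of $\mF\subset\nu_*\Lt$ is given by a
scalar on each component of $\St$, so trivializing $\mF$ at all the $p_j$
leaves no automorphisms. Thus $U_N=[A/\Gm^r]$, where $A$ is an algebraic space,
flat and of finite type over $B$. Both assertions hold for $A$, and taking
torus invariants is exact.
\end{proof}

\begin{proposition}\label{image}
For all $N,i\ge0$, the image of $H^i(X,\alpha)\to H^i(U_N,\alpha)$ is a
finitely generated $\Lambda$-module.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{approx} with $c=i+1$. Both of the pullbacks
\[
H^i(U_N,\alpha)\to H^i(\bV,\alpha)\to H^i(\bV\setminus Z,\alpha)
\]
are injective. The first is split by the zero section. For the second, $Z$ has
codimension $c$ in the smooth stack $\bV$, so the cohomology of $\alpha$ with
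supports in $Z$ vanishes in degrees below $c$.

By the square, a class in $H^i(X,\alpha)$ which dies on $\Hilb$ must therefore
die on $U_N$. The image in question is thus a subquotient of
$H^i(\Hilb,\ab^*\alpha)$, which is finitely generated because $\Hilb$ is
projective over $B$.
\end{proof}

\section{The Fibers of $F$}\label{fibers}

Fix a geometric point $\Spec k\to B$, not necessarily over a closed point. Let
$E$ be the set of nodes of $\Sigma_k$, and $V$ the set of components of its
normalization $\nu:\St\to\Sigma_k$. A {\it branch} $h$ is a point of $\St$ over
a node, and $\bar h$ is the other branch over the same node.

\subsection{Gluing Data}

\begin{definition}
Let $S\subset E$ and $d\in\Z^V$ satisfy $\sum d_v+|E\setminus S|=D$. The stack
$P_{S,d}$ classifies line bundles $M$ of multi-degree $d$ on $\St$, together
with a rank one quotient $M_h\oplus M_{\bar h}\to Q_e$ for each node $e\in S$,
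where $h,\bar h$ are the branches of $e$. The morphism $\kappa:P_{S,d}\to X_k$
sends these data to
\[
\mF=\ker\Big(\nu_*M\to\bigoplus\nolimits_{e\in S}Q_e\Big).
\]
For a branch $h$ over $e\in S$, let $\partial_h\subset P_{S,d}$ be the divisor
where $M_{\bar h}\to Q_e$ vanishes, and put $\partial=\sum_h\partial_h$.
\end{definition}

So $P_{S,d}$ is a $(\Pn^1)^S$-bundle over the Picard stack $\Pic^d(\St)$, which
is the product of an abelian variety with $[\pt/\Gm^V]$. The divisors
$\partial_h$ and $\partial_{\bar h}$ are the two poles of the $e$-th factor.
Away from both, $\mF$ is invertible at $e$ and pulls back to $M$ there. On
$\partial_h$, it agrees near $e$ with $\nu_*(M(-h))$, so there is a bubble over
$e$. There is always a bubble over each node outside $S$. At a point $y$ of
$P_{S,d}$, we thus have
\begin{equation}\label{degrees}
\Lt=M\Big(-\sum\nolimits_{h\,:\,y\in\partial_h}h\Big),
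\qquad\text{so}\qquad d_v-2\delta\le\deg_v\Lt\le d_v.
\end{equation}

\begin{ex}[genus zero, $4$ marked points]
If $\Sigma_k$ has a node $e$, then $X_k$ is an infinite chain of projective
lines, divided by $\Gm^2$. The $P_{\{e\},d}$ are the links of the chain, and
the $P_{\emptyset,d}$ are the points where two links meet. For large $N$, the
substack $U_N$ cuts out a finite subchain which ends in two affine lines.
\end{ex}

\subsection{A Filtration of the Structure Sheaf}

Let $P_j$ be the disjoint union of the $P_{S,d}$ with $|E\setminus S|=j$.

\begin{proposition}\label{filtration}
The morphisms $\kappa:P_j\to X_k$ are finite, and $\mO_{X_k}$ has a finite
filtration whose graded pieces are the sheaves $\kappa_*\mO_{P_j}(-\partial)$,
for $0\le j\le|E|$.
\end{proposition}

\begin{proof}
The morphism $\kappa$ is injective on automorphisms, hence representable. It is
of finite type, because by \eqref{ample} and \eqref{degrees} only finitely many
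$P_{S,d}$ meet $\kappa^{-1}U_N$.

To see that it is proper, take a rank one sheaf $\mF$ over a discrete valuation
ring, with a lift over the fraction field. These data determine $M$ outside
finitely many closed points of a regular surface, so $M$ extends uniquely. The
quotients $Q_e$ then extend uniquely as well. The resulting kernel agrees with
$\mF$ away from the nodes of the closed fiber, and hence everywhere, since both
sheaves have depth two at those points.

Let $Y_j\subset X_k$ be the reduced closed substack where there are at least
$j$ bubbles. By \eqref{degrees}, lifting a geometric point with bubbles over
$E_0$ amounts to choosing $S\supset E\setminus E_0$ and one branch over each
node of $S\cap E_0$. So $\kappa:P_j\to Y_j$ is finite, and it has one-point
fibers over the smooth dense open substack $Y_j\setminus Y_{j+1}$. The preimage
of that substack is $P_j\setminus\partial$, which is dense in the smooth stack
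$P_j$. As the characteristic is zero, $P_j$ is the normalization of $Y_j$.

Now filter $\mO_{X_k}$ by the ideals $\mI_j$ of the $Y_j$. Pullback gives a map
\[
\mI_{j+1}/\mI_j\to\kappa_*\mO_{P_j}(-\partial),
\]
and we check that it is bijective in the ring \eqref{ring}. Put $t=|E_0|-j$.
The components of $Y_j$ are coordinate subspaces: choose $t$ indices $e$, keep
one of $z_e,w_e$ for each, and set all other $z$'s and $w$'s to zero. The
normalization $P_j$ is the disjoint union of these subspaces, and on each of
them $\partial$ is cut out by the product of the $t$ chosen coordinates. Both
sides of our map thus consist of the series in those non-zero monomials which
involve exactly $t$ indices $e$.
\end{proof}

\section{Weight Estimates}\label{admissible}

When $\Gm$ acts by automorphisms of a geometric point of a stack, the
{\it weights} of a perfect complex at that point are those of the cohomology of
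its derived fiber. Our sign convention is that scalar multiplication on a line
bundle has weight $1$ on its fibers.

\begin{remark}\label{trivial}
A perfect complex on a product $Y\times[\pt/\Gm]$ is the direct sum of its
weight components, and only the component of weight zero has cohomology. By
Nakayama's lemma, a component vanishes if its weight occurs in no fiber.
\end{remark}

\subsection{Admissible Complexes}

\begin{lemma}\label{weights}
Let $\mF=\mF'\oplus\mF''$ be a geometric point of $X$, and let $\Gm$ act with
weight $1$ on $\mF'$ and trivially on $\mF''$. Then every weight of $\alpha$ at
this point differs from $-q\chi(\mF')$ by at most $\|\alpha\|$.
\end{lemma}

\begin{proof}
Since $R\Gamma(C,L)=R\Gamma(\mF')\oplus R\Gamma(\mF'')$, the weight of $\mL$ is
$-q\chi(\mF')$. The components of $C=\Pn(\mF)$ other than bubbles are fixed
pointwise, and $L$ has weight $0$ or $1$ on each of them. So $T_i$ has weight
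$0$, and $\sigma_i^*L^{\otimes\mu}$ has weight $0$ or $\mu$.

It remains to see that the weights of $R\Gamma(C,L^{\otimes\lambda})$ lie
between $0$ and $\lambda$. By the normalization sequence of $C$, we may treat
nodes and components separately, and only the bubbles need comment. A bubble is
$\Pn(\mF|_e)$, and the plane $\mF|_e$ has weights in $\{0,1\}$. The cohomology
of $\mO(\lambda)$ on it is $\Sym^\lambda(\mF|_e)$, or zero, or the dual of
$\Sym^{-\lambda-2}(\mF|_e)\otimes\det(\mF|_e)$. Each has weights in the stated
range.
\end{proof}

\subsection{Products of Projective Lines}

\begin{lemma}\label{line}
Let $\Gm$ act on $(\Pn^1)^n$ factor by factor, and let $K$ be an equivariant
perfect complex whose weights at all fixed points are positive. Then all
weights of $R\Gamma((\Pn^1)^n,K)$ are positive.
\end{lemma}

\begin{proof}
Pushing forward along one factor at a time reduces us to $n=1$. If the action
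is trivial, use Remark~\ref{trivial}. Otherwise, choose a coordinate $z$ of
weight $b>0$, with zero $x$ and pole $y$. Multiplication by $z$ is an
isomorphism $K(-y)\to K(-x)$ which raises weights by $b$. The maps from $K(-x)$
and $K(-y)$ to $K$ have cones $K|_x$ and $K|_y$, whose weights are positive. In
any weight $\lambda\le0$, it follows that
\[
H^i(K)_\lambda\simeq H^i(K(-x))_\lambda\simeq H^i(K(-y))_{\lambda-b}
\simeq H^i(K)_{\lambda-b}.
\]
This can be iterated, and $H^i(K)$ is finite-dimensional, so
$H^i(K)_\lambda=0$.
\end{proof}

\section{The Coherence Theorem}\label{coherence}

We now prove the Main Theorem. It suffices to treat a single complex
\eqref{alpha}. Fix an integer $N_0$, independent of $B$ and $D$, such that
\begin{equation}\label{N0}
q\,(N_0-2\delta-1)>\|\alpha\|+\delta.
\end{equation}

\subsection{Vanishing on a Fixed Curve}

We keep the notation of Section~\ref{fibers}.

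\begin{proposition}\label{vanishing}
Let $P=P_{S,d}$ and $\beta=\kappa^*\alpha\otimes\mO_P(-\partial)$. If
$\kappa(P)$ is not contained in $U_{N_0}$, then
$R\Gamma(P\cap\kappa^{-1}U_N,\beta)=0$ for every $N\ge N_0$.
\end{proposition}

\begin{proof}
Let $W\subset\St$ be the union of the components with $d_v<0$. On each of
these, $\chi(M|_v)\le d_v+1\le0$. By hypothesis, \eqref{ample} fails for $N_0$
somewhere on $P$, so \eqref{degrees} gives a component with
$d_v\le2\delta-N_0$. Hence
\begin{equation}\label{negative}
\chi(M|_W)\le2\delta+1-N_0.
\end{equation}

{\it Reduction to $P$:} Since $N>2\delta$, condition \eqref{ample} holds on all
of $P$ for the components outside $W$. For a component $v$ of $W$, it is an
upper bound on the number of branches $h$ on $v$ with $y\in\partial_h$. So
$P\cap\kappa^{-1}U_N$ is a finite union of open substacks of the form
$P\setminus\partial_J$, where $\partial_J=\sum_{h\in J}\partial_h$ and $J$ is a
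set of branches {\it on $W$}. Intersections of such substacks have the same
form, and
\[
H^i(P\setminus\partial_J,\beta)=\varinjlim_n H^i(P,\beta(n\partial_J)).
\]
By Mayer-Vietoris, it suffices to show that $R\Gamma(P,\beta(n\partial_J))=0$
for all such $J$ and all $n\ge0$.

\medskip
{\it Weights:} Let $\Gm$ scale $M$ on $W$ and act trivially on the other
components. It then acts on the fiber $(\Pn^1)^S$ of $P$ over $M$. At a fixed
point $y$, the subsheaf $\mF\subset\nu_*M$ is invariant, so it splits as
$\mF'\oplus\mF''$, with $\mF'$ of finite colength in $\nu_*(M|_W)$. By
Lemma~\ref{weights}, \eqref{negative} and \eqref{N0}, all weights of
$\kappa^*\alpha$ at $y$ exceed $\delta$.

The line bundle $\mO(\partial_h)=M_{\bar h}^{-1}\otimes Q_e$ has weight $0$ at
$y$ if $y\notin\partial_h$, and weight $\wt M_h-\wt M_{\bar h}$ if
$y\in\partial_h$. This weight is at most $1$, and it is non-negative when $h$
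lies on $W$. As $y$ lies on at most $\delta$ of the divisors $\partial_h$,
twisting by $-\partial$ lowers weights by at most $\delta$. Twisting by
$n\partial_J$ does not lower them. So $\beta(n\partial_J)$ has positive weights
at $y$.

By Lemma~\ref{line} and base change, the direct image of $\beta(n\partial_J)$
on $\Pic^d(\St)$ is a perfect complex with positive weights in every fiber. By
Remark~\ref{trivial}, it has no cohomology.
\end{proof}

\subsection{Coherence in a Fixed Degree}

\begin{proposition}\label{cutoff}
The restriction $R\Gamma(X,\alpha)\to R\Gamma(U_{N_0},\alpha)$ is an
isomorphism.
\end{proposition}

\begin{proof}
We have $R\Gamma(X,\alpha)=R\varprojlim R\Gamma(U_N,\alpha)$. So it suffices to
show, for $N\ge N_0$, that the cone $K$ of
$R\Gamma(U_N,\alpha)\to R\Gamma(U_{N_0},\alpha)$ is zero.

Let $\Spec k\to B$ be a geometric point. By Corollary~\ref{qc},
Proposition~\ref{filtration} and the projection formula, $K\Lotimes_\Lambda k$
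is a finite iterated extension of the cones of the maps
\[
R\Gamma(P\cap\kappa^{-1}U_N,\beta)\to R\Gamma(P\cap\kappa^{-1}U_{N_0},\beta),
\qquad P=P_{S,d}.
\]
If $\kappa(P)\subset U_{N_0}$, this map is the identity. If not, both sides
vanish, by Proposition~\ref{vanishing}. Hence $K\Lotimes_\Lambda k(\fp)=0$ for
the residue field $k(\fp)$ of every prime $\fp\subset\Lambda$.

Over a noetherian ring, this forces $K=0$, with no finiteness assumption on $K$
(see \cite{Nee}). Indeed, suppose not, and choose an ideal $\fp$ maximal among
those with $K\Lotimes\Lambda/\fp\ne0$. It is prime, because $\Lambda/\fp$ has a
finite filtration whose quotients are $\Lambda/\fp'$ for primes
$\fp'\supset\fp$. Each $f\notin\fp$ acts invertibly on $K\Lotimes\Lambda/\fp$,
since the cone of $f$ is $K\Lotimes\Lambda/(\fp,f)=0$. So
$K\Lotimes\Lambda/\fp=K\Lotimes k(\fp)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{fixeddegree}
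The derived direct image of $\alpha$ along $X\to B$ is bounded and coherent.
\end{corollary}

\begin{proof}
Proposition~\ref{cutoff} holds, with the same $N_0$, on every affine chart over
$B$. So this direct image agrees with the one from the quasi-compact stack
$U_{N_0}$. It is therefore quasi-coherent, and it is bounded by
Corollary~\ref{qc}. Each module $H^i(X,\alpha)$ is isomorphic to its image in
$H^i(U_{N_0},\alpha)$, which is finitely generated by Proposition~\ref{image}.
\end{proof}

\subsection{Summing over Degrees}\label{varying}

Trivializing $\mF$ at $p_1$ splits $X$ as a product $X'\times[\pt/\Gm]$, where
$\Gm$ is the group of scalar automorphisms. By Lemma~\ref{weights} with
$\mF''=0$, its weights on $\alpha$ lie within $\|\alpha\|$ of $-q(D+1-g)$. By
Remark~\ref{trivial}, the degree $D$ contributes nothing, on any chart, unless
\[
q\,|D+1-g|\le\|\alpha\|.
\]
So $RF_*\alpha|_B$ is a finite direct sum of the complexes in
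Corollary~\ref{fixeddegree}. Finitely many charts $B$ cover $\Mbar_{g,I}$, and
the Main Theorem follows. \qed

\end{document}
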